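\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,9in},foot=0.6in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\mbp}{\mathbf{p}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Coalescence Time for an Arbitrary Allocation Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start with $n$ balls. In each round every ball picks one of $n$ boxes according to a distribution $\mbp$, and balls that share a box are fused. Let $T$ be the number of rounds until one ball remains, and let $c:=\sum_jp_j^2$. McSweeney and Pittel proved that $E[T]\sim 2c^{-1}$ under two constraints on $\mbp$. We determine $E[T]$ for \emph{every} $\mbp$, with an error bounded by an absolute constant, and we show that $c(T-E[T])$ converges to the centered Kingman law if and only if $c\to0$. This yields a necessary and sufficient condition for the limit theorem of McSweeney and Pittel. In particular their second constraint can be dropped, and for $c\ln^2n\to\lambda$ the possible limits of $cE[T]$ fill the interval $[2,2+\sqrt\lambda\,]$. We also prove the centered limit law when the balls move by any Markov chain whose mixing time is negligible compared to its meeting time.
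\end{abstract}

\medskip
\noindent{\bf Remark.~} Distributions depend on $n\ge2$, and $o(\cdot)$, $\sim$ and convergence in law ($\Rightarrow$) refer to $n\to\infty$. Constants in $O(\cdot)$ are absolute unless we say otherwise. We write $[n]=\{1,\dots,n\}$ and $(k)_l=k(k-1)\cdots(k-l+1)$, and $\|\cdot\|$ is the total variation distance.

\section{Introduction}

Let $\mbp=(p_1,\dots,p_n)$ be a probability vector, possibly with zero entries. We begin with $n$ balls. In each round the balls choose boxes independently, box $j$ being chosen with probability $p_j$, and the contents of each nonempty box become a single ball. Let $B(t)$ be the number of balls after $t$ rounds. The \emph{coalescence time} is $T:=\min\{t:B(t)=1\}$. It is also the age of the most recent common ancestor in a weighted Wright--Fisher population, and the number of random functions one must compose to get a constant. Set
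\[
c_l:=\sum_jp_j^l,\qquad K_k:=\sum_{j=2}^k\binom j2^{-1}Y_j,\qquad K:=\lim_{k\to\infty}K_k,
\]
where the $Y_j$ are independent exponentials of mean $1$. Thus $E[K]=2$.

For the uniform $\mbp$, Kingman's work \cite{King} gives
\begin{equation}\label{kingman}
E[T]\sim2c_2^{-1}\qquad\text{and}\qquad T/E[T]\Rightarrow K/2;
\end{equation}
see also Dalal and Schmutz \cite{DS}. Adler, Ahn, Karp and Ross \cite{AAKR} obtained the first relation whenever $c_3/c_2<3/n$. McSweeney and Pittel \cite{MP} then proved \eqref{kingman} under the much weaker conditions
\begin{equation}\label{mpconds}
c_2=o(\ln^{-2}n)\qquad\text{and}\qquad c_3\le c_2^{3/2}\ln^{-(1/2+\ep)}n\quad\text{for some fixed }\ep>0.
\end{equation}
They also showed that, for $c_2\ln^2n\to\infty$, a ``topheavy'' vector (one large entry, the others equal) has $c_2E[T]\to\infty$. Their idea was to predict $B(t+1)$ by $\Phi(B(t))$, where
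\[
\Phi(x):=\sum_j\bigl(1-e^{-p_jx}\bigr).
\]

We show that the iterates $\Phi_t$ of this function determine $E[T]$ very precisely, with no condition on $\mbp$. Let
\[
N:=\min\{t:\Phi_t(n)\le1\},
\]
and let $\gamma$ be Euler's constant. Our main result is the following.

\begin{theorem}\label{t1}
(i) For all $n$ and all $\mbp$,
\begin{equation}\label{main}
E[T]=N-\frac{2(3-\gamma)}3\,\frac{c_3}{c_2^2}+\left(\frac{c_4}{c_2^2}-\frac{2c_3^2}{3c_2^3}\right)\ln\frac1{c_2}+O(1).
\end{equation}
(ii) We have $c_2(T-E[T])\Rightarrow K-2$ if and only if $c_2\to0$. In that case all moments converge as well.

\noindent(iii) We have $T/E[T]\Rightarrow K/2$ if and only if $c_2\to0$ and $c_2N\to2$. In that case $E[T]\sim2c_2^{-1}$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Since $c_l\le c_2^{l/2}$ for $l\ge2$, formula \eqref{main} gives $E[T]=N+O(c_2^{-1/2})$. So $E[T]$ may be replaced by $N$ in (ii).
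\item Part (ii) holds even when $E[T]$ is far larger than $c_2^{-1}$. A slow start translates the law of $T$ and does not change its limiting shape.
\item For the uniform $\mbp$, the numbers $y_t=\Phi_t(n)/n$ satisfy $y_{t+1}^{-1}=y_t^{-1}+\frac12+\frac1{12}y_t+O(y_t^2)$. Hence $y_t^{-1}=\frac12t+\frac16\ln t+O(1)$, and \eqref{main} becomes $E[T]=2n-\frac13\ln n+O(1)$.
\end{enumerate}

The next theorem removes the second condition in \eqref{mpconds}, weakens the first, and describes what happens at the threshold and beyond it.

\begin{theorem}\label{t2}
(i) For all $n$ and all $\mbp$,
\[
E[T]\le\frac2{c_2}+\frac{c_3}{c_2^2}\ln n .
\]
Moreover \eqref{kingman} holds whenever $c_3/c_2=o(1/\ln n)$, and in particular whenever $c_2=o(\ln^{-2}n)$.

\noindent(ii) If $1/n\le c\to0$, then
\[
\max_{\mbp:\,c_2=c}E[T]\sim\frac2c+\frac{\ln n}{\sqrt c},
\]
and the topheavy vector attains the maximum asymptotically.

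\noindent(iii) If $c\ln^2n\to\lambda\in(0,\infty)$, then the limits of $cE[T]$ over sequences of vectors with $c_2=c$ are exactly the points of $[2,2+\sqrt\lambda\,]$.
\end{theorem}

Part (ii) confirms, to first order, the suggestion in \cite[Section 5]{MP} that the topheavy vector is the slowest.

In their last section McSweeney and Pittel proposed the more general process in which a ball in box $i$ moves to box $j$ with probability $Q(i,j)$, starting from one ball in each box. We assume that every row of $Q^t$ converges to the same distribution $\pi$. Put
\[
d(t):=\max_x\|Q^t(x,\cdot)-\pi\|,\qquad\tmix:=\min\{t\ge1:d(t)\le1/4\},\qquad\pi_{\max}:=\max_x\pi(x).
\]
Let $M\ge0$ be the first time at which two independent $Q$-chains are in the same box. With subscripts denoting their starting points or distributions, let
\[
m:=1+E_{\pi,\pi}[M],\qquad h:=\max_yP_{y,\pi}(M<\tmix).
\]
If all rows of $Q$ equal $\mbp$, then $\tmix=1$, $m=c_2^{-1}$ and $h=\max_jp_j$.

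This general process has been studied extensively since \cite{MP}. In continuous time, Oliveira \cite{Oli} proved that $T/m\Rightarrow K$ and $E[T]\sim2m$, with rates, for transitive reversible chains with $\tmix=o(m)$. For general chains he needed $\alpha\ln(1/\alpha)\ln^4n\to0$, where $\alpha=(1+q_{\max}\tmix)\pi_{\max}$ and $q_{\max}$ is the largest jump rate. Chen, Choi and Cox \cite{CCC} treated a bounded number of balls with no logarithmic condition. For lazy walks on graphs, Kanade, Mallmann-Trenn and Sauerwald \cite{KMS} proved $E[T]=O(t_{\rm meet}+\sqrt{\tmix t_{\rm meet}}\,\ln n)$, where $t_{\rm meet}=\max_{x,y}E_{x,y}[M]$, and showed that this order can be attained. See \cite{KPT} for a continuous-time version. We obtain the limit law and the constant $2$ under the analogous sharp condition, and the centered limit law with no logarithmic condition. Neither reversibility nor symmetry is assumed.

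\begin{theorem}\label{t3}
If $\tmix=o(m)$, then $(T-E[T])/m\Rightarrow K-2$ with convergence of all moments, and
\begin{equation}\label{genmean}
2-o(1)\le E[T]/m\le2+o(1)+O(h\ln n).
\end{equation}
If $h\ln n\to0$, then $T/m\Rightarrow K$ and $E[T]\sim2m$. The condition $h\ln n\to0$ holds whenever $\tmix\ln^2n=o(m)$ or $\tmix\pi_{\max}\ln n\to0$.
\end{theorem}

By Theorem \ref{t2}(iii), it is not enough that $h\ln n$, $\tmix\ln^2n/m$ and $\tmix\pi_{\max}\ln n$ be bounded.

The plan of the paper is this. In Section \ref{early} we find the expected time needed to come down to $c_2^{-1/2}$ balls. In Section \ref{late} we treat the remaining rounds and obtain \eqref{main}. Section \ref{general} proves Theorem \ref{t3} and can be read on its own. In Section \ref{rest} we finish the proofs of Theorems \ref{t1} and \ref{t2}. One computation is postponed to the appendix.

\section{The early phase and a deterministic clock}\label{early}

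Set
\[
\de:=c_2^{1/2},\qquad k_*:=\lfloor1/\de\rfloor,\qquad\tau_*:=\min\{t:B(t)\le k_*\}.
\]
Then $p_j\le\de$ for all $j$, and $1\le k_*\le\sqrt n<n$. Let $D_k$ be the number of balls lost in one allocation of $k$ balls, and let $\Delta(k):=E[D_k]$. Let $f(k)$ be the expected coalescence time starting from $k$ balls, so that $E[T]=f(n)$.

We will also use the increasing function
\[
\psi(x):=x-\Phi(x)=\sum_j\bigl(e^{-p_jx}-1+p_jx\bigr).
\]
Since $(e^{-y}-1+y)/y^2$ decreases from $1/2$ and exceeds $1/3$ at $y=1$,
\begin{equation}\label{psi}
\psi(x)/x^2\ \text{ decreases from }c_2/2,\qquad\psi(x)\ge c_2x^2/3\quad\text{for }x\le1/\de.
\end{equation}
In particular $\Phi(x)\ge x/2$ for $x\le1/\de$, and so $\Phi(k)\ge1/(2\de)$ for $k>k_*$.

\subsection{A drift inequality}

\begin{lemma}\label{drift}
For $k\ge2$,
\[
\frac1{\Delta(k)}\le\frac2{k(k-1)c_2}+\frac{c_3}{kc_2^2}.
\]
In particular $\Delta(k)\ge\frac15\min\{k\de,k^2\de^2\}$.
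\end{lemma}

\begin{proof}
If box $j$ receives $X_j$ balls, then $D_k=\sum_j(X_j-1)^+$. By the Cauchy--Schwarz inequality,
\[
\bigl((k)_2c_2\bigr)^2=\Bigl(E\sum_jX_j(X_j-1)\Bigr)^2\le\Delta(k)\,E\sum_jX_j^2(X_j-1)=\Delta(k)\bigl(2(k)_2c_2+(k)_3c_3\bigr).
\]
This gives the first bound, and the second follows from $c_3\le\de^3$.
\end{proof}

The next lemma is a weighted form of an inequality of Karp, Upfal and Wigderson \cite{KUW}.

\begin{lemma}\label{kuw}
Let $w(2)\ge w(3)\ge\dots\ge0$. For the process started from $k$ balls,
\[
E\sum_{t<T}w(B(t))\Delta(B(t))\le\sum_{j=2}^kw(j).
\]
\end{lemma}

\begin{proof}
On every trajectory, $\sum_{t<T}w(B(t))\bigl(B(t)-B(t+1)\bigr)\le\sum_{j=2}^kw(j)$. Take expectations.
\end{proof}

Taking for $w$ the first bound of Lemma \ref{drift}, we get
\begin{equation}\label{upper}
f(k)\le\frac2{c_2}+\frac{c_3}{c_2^2}\ln k .
\end{equation}
Next take $w(j)=5\de^{-1}\max\{j,1/\de\}^{-2}$. Then $\sum_jw(j)=O(1)$, and $w(j)\Delta(j)\ge1/j$ for $j>k_*$. Therefore
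\begin{equation}\label{harm}
E\sum_{t<\tau_*}\frac1{B(t)}=O(1).
\end{equation}

\subsection{Solving Abel's equation}

We need a function that drops by exactly $1$ at each application of $\Phi$. Such functions are classical in iteration theory (see Szekeres \cite{Sze}). We give the construction because we need bounds that are uniform in $\mbp$.

\begin{lemma}\label{abel}
There is a function $A$ on $(0,\infty)$ with $A(1)=0$ and $A(\Phi(x))=A(x)-1$, whose derivative is positive, nonincreasing and convex, and satisfies
\begin{equation}\label{Aprime}
\frac{1-\psi'(x)}{\psi(x)}\le A'(x)\le\frac1{\psi(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_t(x):=\Phi_t'(x)/\psi(\Phi_t(x))$, so that $a_0=1/\psi$. Since $\Phi$ is concave,
\[
\psi(\Phi(y))=\Phi(y)-\Phi(\Phi(y))\ge\Phi'(y)\psi(y).
\]
Hence $a_t$ decreases with $t$ to a limit $a\le1/\psi$.

Every orbit $\Phi_t(x)$ decreases to $0$, and $\Phi(y)/y\to1$ as $y\to0$. Given $x$, there is a $j$ with $\Phi_j(1)\le x$ and $\Phi_j(x)\le1$. It follows that $\Phi_t(x)/\Phi_t(1)\to1$ as $t\to\infty$, so by \eqref{psi}
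\[
a(x)=\lim_{t\to\infty}\Phi_t'(x)/\psi(\Phi_t(1)).
\]
Now $\Phi'$ is positive, decreasing and convex, while each $\Phi_i$ is increasing and concave. So each factor of $\Phi_t'=\prod_{i<t}\Phi'\circ\Phi_i$ is positive, decreasing and convex, and so is the product. Therefore $a$ is nonincreasing and convex, and hence continuous.

With $y=\Phi_t(x)$, the integral $\int_{\Phi(x)}^xa_t=\int_{\Phi(y)}^ydz/\psi(z)$ lies between $1$ and $\psi(y)/\psi(\Phi(y))$. Letting $t\to\infty$ gives $\int_{\Phi(x)}^xa=1$. Thus $A(x):=\int_1^xa$ satisfies $A(\Phi(x))=A(x)-1$, and also $\psi(x)a(\Phi(x))\ge1$. Differentiating the equation for $A$, we get $a(x)=\Phi'(x)a(\Phi(x))\ge\Phi'(x)/\psi(x)>0$.
\end{proof}

Clearly $N=\lceil A(n)\rceil$. Integrating \eqref{Aprime} and using $\psi(x)\le x^2\psi(1)$, we also obtain
\begin{equation}\label{Aint}
\int_1^x\frac{dy}{\psi(y)}-2\ln x\le A(x)\le\int_1^x\frac{dy}{\psi(y)},\qquad x\ge1.
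\end{equation}

\subsection{Estimates for a single allocation}

Fix $k>k_*$. Let $R:=k-D_k$ be the number of occupied boxes, and let $x:=\Phi(k)$.

\begin{lemma}\label{one}
We have $x\le E[R]\le3x$, and
\[
E[R]-x=O(\psi(x)/x),\qquad E[(R-x)^2]=O(\psi(x)),\qquad P(R<x/2)\le e^{-x/8}.
\]
\end{lemma}

\begin{proof}
If $k\le2x$, then $\psi(k)\le\psi(2x)$. If $k>2x$, then $\Phi(2x)\le x$, that is, $x\le\psi(2x)$. In both cases \eqref{psi} gives
\begin{equation}\label{minb}
\min\{x,\psi(k)\}\le4\psi(x).
\end{equation}
For $p\in[0,1]$ and $y=kp$,
\[
0\le e^{-kp}-(1-p)^k\le\frac{kp^2}2e^{-(k-1)p}\le\frac ek\cdot\frac{y^2e^{-y}}2\le\frac ek\min\{1-e^{-y},\,e^{-y}-1+y\}.
\]
Summing over the boxes, $0\le E[R]-x\le(e/k)\min\{x,\psi(k)\}$. Since $k\ge\max\{x,2\}$, this proves the claims about $E[R]$, and it shows that $(E[R]-x)^2=O(\psi(x))$.

The occupancy indicators of the boxes are negatively associated \cite{DR}. Hence $\Var R\le E[R]\le3x$, and the Chernoff bound $P(R\le E[R]/2)\le e^{-E[R]/8}$ holds, which proves the last claim.

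For a second bound on the variance we use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: if $Z$ is a function of independent variables, and $Z_i$ does not depend on the $i$th of them, then $\Var Z\le\sum_iE[(Z-Z_i)^2]$. Deleting a ball lowers $D_k$ by $1$ if the ball shares its box, and by $0$ otherwise. At most $2D_k$ balls share a box. So $\Var R\le2\Delta(k)\le2\psi(k)$. By \eqref{minb}, the two bounds together give $\Var R=O(\psi(x))$.
\end{proof}

\begin{lemma}\label{step}
$E[A(R)]=A(k)-1+O(1/\Phi(k))$.
\end{lemma}

\begin{proof}
Let $\mathcal E(b):=A(x)+A'(x)(b-x)-A(b)$, which is nonnegative because $A$ is concave. Since $A'$ is positive, nonincreasing and convex, its Lipschitz constant on $[x/2,\infty)$ is at most $A'(x/4)/(x/4)\le64/(x\psi(x))$. Thus
\[
\mathcal E(b)\le\frac{32(b-x)^2}{x\psi(x)},\qquad b\ge x/2.
\]
For $1\le b<x/2$, \eqref{psi} and \eqref{Aint} give $\mathcal E(b)\le A(x)\le x^2/\psi(x)\le12x^2$, where we used $x\ge1/(2\de)$. By Lemma \ref{one},
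\[
E[\mathcal E(R)]=O(1/x+x^2e^{-x/8})=O(1/x),\qquad A'(x)(E[R]-x)=O(1/x).
\]
It remains to note that $A(x)=A(k)-1$.
\end{proof}

\subsection{The expectation of $\tau_*$}

\begin{proposition}\label{earlyprop}
$E[\tau_*]=A(n)-E[A(B(\tau_*))]+O(1)$, and $E[1/B(\tau_*)]=O(\de)$.
\end{proposition}

\begin{proof}
By Lemma \ref{one} and Jensen's inequality, $1/\Phi(k)\le3E[1/R]$. So \eqref{harm} gives
\[
S:=E\sum_{t<\tau_*}\frac1{\Phi(B(t))}\le3E\sum_{t=1}^{\tau_*}\frac1{B(t)}=O(1).
\]
The first claim follows by applying Lemma \ref{step} at each time $t<\tau_*$ and adding.

Next, $B(\tau_*)\ge1/(4\de)$ unless $B(t+1)<\Phi(B(t))/2$ for some $t<\tau_*$. For $x\ge1/(2\de)$ we have $e^{-x/8}=O(\de/x)$. So by Lemma \ref{one} the exceptional event has probability $O(\de S)=O(\de)$, and the second claim follows.
\end{proof}

\section{The expected duration of the late phase}\label{late}

It remains to compare $f(k)$ with $A(k)$ for $k\le k_*$. We compare both with
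\[
H(x):=\int_1^x\frac{dy}{\psi(y)}-\ln x.
\]
Put $r_3:=c_3/c_2\le\de$ and $r_4:=c_4/c_2\le\de^2$, and write
\[
\psi(x)=\frac{c_2x^2}2\,q(x),\qquad q(x)=\sum_{l\ge0}q_lx^l,\qquad q_l=\frac{2(-1)^lc_{l+2}}{(l+2)!\,c_2}.
\]
Here $q_0=1$, $q_1=-r_3/3$, $q_2=r_4/12$, and $|q_l|\le2\de^l/(l+2)!$. Hence $|q(x)-1|<4/5$ on the complex disk $|x|\le3/(2\de)$. By Cauchy's estimates, on $[0,1/\de]$ we have
\begin{equation}\label{invq}
\frac1{q(x)}=1+\frac{r_3x}3+x^2\chi(x),\qquad\chi(0)=\frac{r_3^2}9-\frac{r_4}{12},\qquad\chi^{(i)}(x)=O(\de^{2+i})\quad(i=0,1,2).
\end{equation}

\begin{lemma}\label{AH}
$A(k)=H(k)+O(1)$ for $1\le k\le k_*$.
\end{lemma}

\begin{proof}
Let $0<x\le1/\de$. By \eqref{invq}, $(1/\psi)''=O(c_2^{-1}x^{-4})$ on $[x/2,x]$, an interval that contains $\Phi(x)$. Taylor's formula gives
\[
H(x)-H(\Phi(x))=1+\frac{\psi'(x)}2-\frac{\psi(x)}x+O(c_2^2x^2).
\]
Since $\psi'(x)/2-\psi(x)/x=c_2x^2q'(x)/4=O(\de^3x^2)$, the right side is $1+O\bigl(\de(x-\Phi(x))\bigr)$. Add this over the $\lceil A(k)\rceil$ iterations that bring $k$ to a point $y\in[\Phi(1),1]$. The errors telescope to $O(\de k)=O(1)$. Finally $|H(y)|\le\psi(1)/\psi(1/2)+\ln2=O(1)$.
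\end{proof}

To estimate $f(k)$ we exhibit an approximate solution of its recurrence. Let $g(2):=1/c_2$, and for $3\le k\le k_*$ let
\begin{equation}\label{gdef}
g(k):=\frac1{\binom k2c_2}\left(\frac1{q(k)}-\frac43r_3+\beta k\right),\qquad\beta:=\frac{13}{12}r_4-\frac79r_3^2-\frac12c_2.
\end{equation}
Set $G(k):=\sum_{j=2}^kg(j)$, with $G(1)=0$. The following lemma is proved in the appendix.

\begin{lemma}\label{trial}
For $2\le k\le k_*$, we have $E[G(k)-G(k-D_k)]=1+O(\de^2+k^2\de^3)$.
\end{lemma}

Let $\Lambda:=c_4/c_2^2-2c_3^2/(3c_2^3)$, and note that $|\Lambda|\le1$.

\begin{proposition}\label{lateprop}
For $1\le k\le k_*$,
\[
f(k)=A(k)-\frac{2(3-\gamma)}3\,\frac{c_3}{c_2^2}+\Lambda\ln\frac1{c_2}+O\Bigl(\frac1{k\de}\Bigr).
\]
\end{proposition}

\begin{proof}
For $k=1$ every term is $O(1/\de)$, so let $k\ge2$. Apply Lemma \ref{trial} at each time $t<T$ and add. With $w(j)=5(j^{-2}+\de)$ we have $\de^2+j^2\de^3\le w(j)\Delta(j)$ for $2\le j\le k_*$. So by Lemma \ref{kuw} the accumulated error is $O(1)$; that is, $f(k)=G(k)+O(1)$.

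By \eqref{invq} and \eqref{gdef}, for $3\le j\le k$,
\[
g(j)-\int_{j-1}^j\frac{dy}{\psi(y)}=\frac{2r_3}{3c_2}\left(\frac4j-\frac3{j-1}-\ln\frac j{j-1}\right)+\frac{2(\chi(0)+\beta)}{c_2(j-1)}+O(\de).
\]
For $j=2$ the left side equals $-\frac{2r_3}{3c_2}\ln2+O(1)$. Now $2(\chi(0)+\beta)/c_2=2\Lambda-1$, and
\[
\sum_{j=3}^k\left(\frac4j-\frac3{j-1}\right)=\sum_{j=1}^k\frac1j-3+\frac3k=\ln k+\gamma-3+O(1/k).
\]
Since $r_3/c_2\le1/\de$ and $k\de\le1$, summation over $j$ gives
\[
G(k)=H(k)-\frac{2(3-\gamma)}3\,\frac{c_3}{c_2^2}+2\Lambda\ln k+O\Bigl(\frac1{k\de}\Bigr).
\]
We conclude by Lemma \ref{AH} and the inequalities $0\le\ln(1/\de)-\ln k\le1/(k\de)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
By the Markov property and Proposition \ref{earlyprop},
\[
E[T]=E[\tau_*]+E[f(B(\tau_*))]=A(n)+E\bigl[f(B(\tau_*))-A(B(\tau_*))\bigr]+O(1).
\]
Now use Proposition \ref{lateprop}, the bound $E[1/B(\tau_*)]=O(\de)$, and $N=\lceil A(n)\rceil$.
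\end{proof}

\section{Proof of Theorem \ref{t3}}\label{general}

Let $\varphi_t(x)$, for $t\ge1$ and $x\in[n]$, be independent with laws $Q(x,\cdot)$. Put
\[
F_{u,v}:=\varphi_v\circ\dots\circ\varphi_{u+1},\qquad\xi_t:=F_{0,t}([n]),\qquad B(t)=|\xi_t|,\qquad b(t):=E[B(t)].
\]
The process started from a set $S$ of boxes is $F_{0,t}(S)$, and it is monotone in $S$. It can also be realized by running independent numbered chains from the points of $S$, with the rule that whenever living chains share a box, only the one with the smallest number survives. We use both descriptions. Write $t_0:=\tmix$, and let
\[
\theta_L:=\min\{t:b(t)\le L\}.
\]
We will show that $(T-\theta_L)/m$ is close in law to $K$ for large $L$, and then bound $\theta_L$.

\subsection{Two and three balls}

For integers $t\ge1$ let $\kappa(t):=P_{\pi,\pi}(M<t)$ and $h(t):=\max_yP_{y,\pi}(M<t)$, so that $h=h(t_0)$. By stationarity, $\kappa$ is subadditive. Parts (ii) and (iii) below play the role of the inequality $c_3\le c_2^{3/2}$.

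\begin{lemma}\label{meet}
(i) $\kappa(t)\ge\frac16\min\{1,t/m\}$.

\noindent(ii) $\kappa(t)\le h(t)\le\kappa(t)^{1/2}$.

\noindent(iii) Among three independent stationary chains, the first meets both of the others before time $t$ with probability at most $2\kappa(t)h(t)$.

\noindent(iv) For $t\ge t_0$, we have $\kappa(t)=O(t/m)$ and $h(t)\le2h+O(t/m)$.

\noindent(v) If $t_0\le m$, there is an integer $t_1=O(m)$ with $P_{x,y}(M>t_1)\le1/2$ for all $x,y$.
\end{lemma}

\begin{proof}
(i) By Markov's inequality and subadditivity, $1/2\le P_{\pi,\pi}(M<2m)\le\lceil2m/t\rceil\kappa(t)$.

(ii) The first inequality is clear. Let $W_z$ be the $\pi$-measure of the preimage of $z$ under $F_{0,t-1}$. Then $\kappa(t)=E\sum_zW_z^2$, while $P_{y,\pi}(M<t)=E[W_{F_{0,t-1}(y)}]\le(E\sum_zW_z^2)^{1/2}$.

(iii) Condition on the first two chains up to their first meeting. At that moment the third chain still has law $\pi$. So it meets the first chain at or after that moment, and before time $t$, with probability at most $h(t)$. Now exchange the roles of the second and third chains.

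(iv), (v) Let $\kappa_0:=\kappa(t_0)$, and let $\mathcal M_i$ be the event that two chains share a box at some time in $[it_0,(i+1)t_0)$. Recall that $d(it_0)\le2^{-i}$ \cite[Section 4.5]{LP}. So for stationary chains and $j>i$,
\[
P(\mathcal M_j\mid\mathcal M_i)\le\kappa_0+2\cdot2^{-(j-i-1)}.
\]
Let $Z$ count the events $\mathcal M_i$ with $0\le i<J:=\lceil1/\kappa_0\rceil$ that occur. Then $1\le E[Z]\le2$ and $E[Z^2]\le(1+2(2+4))E[Z]$. Hence $P(Z>0)\ge E[Z]^2/E[Z^2]\ge1/13$.

From any start, the pair is within $1/32$ of stationarity at time $6t_0$. It therefore meets before time $(J+6)t_0$ with probability at least $\frac1{13}-\frac1{32}>\frac1{22}$. Let $t_1:=22(J+6)t_0\le176\,t_0/\kappa_0$. Repeated attempts give $P_{x,y}(M>t_1)\le1/2$ and $m\le t_1$. If $t_0\le m$, then $t_1=O(m)$ by (i), which proves (v). Also $m\le t_1$ gives $\kappa_0\le176\,t_0/m$, so $\kappa(t)=O(t/m)$ for $t\ge t_0$ by subadditivity.

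Finally, the function $y\mapsto P_{y,\pi}(M<t_0)$ has values in $[0,h]$ and $\pi$-mean $\kappa_0$. Hence $P_{y,\pi}(\mathcal M_i)\le\kappa_0+2^{-i}h$. Summing over $i<\lceil t/t_0\rceil$ gives the bound on $h(t)$.
\end{proof}

\subsection{A bounded number of balls}

Let $\Pi_k$ be the law of the set formed by $k$ independent $\pi$-distributed boxes, and let $T_k$ be the coalescence time starting from $\Pi_k$. Put
\[
\rho:=t_0/m,\qquad s:=t_0\lceil\rho^{-1/4}\rceil.
\]
If $\rho\to0$, then $s/m=O(\rho^{3/4})$ and $d(s)\le2^{-\rho^{-1/4}}$. In continuous time the next lemma is known \cite{CCC} (see also \cite{Oli}); the method goes back to Aldous \cite{Ald}. We include a proof for our setting.

\begin{lemma}\label{finite}
If $\rho\to0$ and $k\ge2$ is fixed, then $T_k/m\Rightarrow K_k$.
\end{lemma}

\begin{proof}
Constants here may depend on $k$. Let $\ell:=t_0\lceil\rho^{-1/2}\rceil$ and $\ep:=\kappa(\ell)$. By Lemma \ref{meet}, $\ep$ has exact order $\rho^{1/2}$.

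Run $j\le k$ independent stationary chains. By Lemma \ref{meet}(ii),(iii), two different pairs both meet before time $\ell$ with probability $O(\ep^{3/2})$. So, up to errors $o(\ep)$, the number of chains alive at time $\ell-1$ is $j-1$ with probability $\binom j2\ep$, and $j$ otherwise. A meeting during $[\ell,\ell+s]$ has probability $O(\kappa(s+1))=o(\ep)$. Given the history up to time $\ell$, the positions at time $\ell+s$ are within $kd(s)=o(\ep)$ of independent samples from $\pi$. Thus $\ell+s$ rounds carry $\Pi_j$ to within $o(\ep)$ of the mixture
\[
\Bigl(1-\tbinom j2\ep\Bigr)\Pi_j+\tbinom j2\ep\,\Pi_{j-1}.
\]
Iterating $O(1/\ep)$ times produces a total error $o(1)$. For $j\ge2$, a set with law $\Pi_j$ is a singleton with probability at most $\kappa(1)=o(1)$. Also, $\ep$ times the absorption time of the chain that starts at $k$ and moves from $j$ to $j-1$ with probability $\binom j2\ep$ converges to $K_k$. Therefore $T_k/m'\Rightarrow K_k$, where $m':=(\ell+s)/\ep$ has exact order $m$.

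For $k=2$ we have $E[T_2]=m-1$, and $T_2/m'$ is uniformly integrable by Lemma \ref{meet}(v). Hence $m'\sim m$.
\end{proof}

\subsection{Negative correlation and tail bounds}

Let $\mu_t(x):=P(x\in\xi_t)$. Negative correlation of occupied sites is due to Arratia \cite{Arr}, and van den Berg and Kesten \cite{BK} derived inequalities of this kind from Reimer's inequality. We need a version with two times.

\begin{lemma}\label{bkr}
For $0\le u\le v$, any box $z$, and boxes $x\ne y$,
\[
P\bigl(z\in\xi_u,\ F_{u,v}(z)=x,\ y\in\xi_v\bigr)\le\mu_u(z)\,Q^{v-u}(z,x)\,\mu_v(y).
\]
In particular $\Var B(t)\le b(t)$.
\end{lemma}

\begin{proof}
Reimer's inequality \cite{Rei} concerns finitely many independent variables, each with finitely many values. It states that the probability that there are two disjoint sets of variables whose values force events $\mathcal A$ and $\mathcal B$, respectively, is at most $P(\mathcal A)P(\mathcal B)$.

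Take $\mathcal A=\{z\in\xi_u,\,F_{u,v}(z)=x\}$ and $\mathcal B=\{y\in\xi_v\}$. When both occur, each is forced by the variables $\varphi_t(\cdot)$ along one trajectory from time $0$ to time $v$. The two trajectories end in different boxes, so they never meet, and they use disjoint sets of variables. This proves the inequality. The case $u=v$, $z=x$ gives the variance bound.
\end{proof}

\begin{lemma}\label{tails}
If $t_0\le m$, then $P(|T-\theta_2|>it_1)\le3\cdot2^{-i}$ for all integers $i\ge0$.
\end{lemma}

\begin{proof}
Fix one of the balls present at time $t$. Each of the others fuses with it within $t_1$ rounds with probability at least $1/2$. Hence $b(t+t_1)-1\le(b(t)-1)/2$, and so
\[
P(T>\theta_2+it_1)\le b(\theta_2+it_1)-1\le2^{-i}.
\]
If $t:=\theta_2-1-it_1\ge0$, the same inequality shows that $b(t)-1\ge2^i$. By Chebyshev's inequality, $P(T\le t)\le b(t)/(b(t)-1)^2\le2\cdot2^{-i}$.
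\end{proof}

\subsection{The limit law}

Just before time $\theta_L$ there are many balls. However, balls that have survived so long may sit in atypical boxes, from which they could all fuse at once. To rule out such a collapse we mark balls at \emph{different} times, so that each marked ball has mixed before the next one is chosen.

\begin{proposition}\label{law}
Let $\rho\to0$. For fixed integers $k,L\ge2$ and fixed $\zeta>0$,
\[
P(K_k>\zeta)-\frac{6k^2}L-o(1)\le P(T>\theta_L+\zeta m)\le P(K>\zeta)+\frac1L+o(1).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{bkr}, $P(B(\theta_L)>2L)\le1/L$. Given $\xi_{\theta_L}$ with at most $2L$ points, $\xi_{\theta_L+s}$ is contained in the set of positions of $2L$ independent chains run for time $s$. The law of that set is within $2Ld(s)=o(1)$ of $\Pi_{2L}$. Since $s=o(m)$ and $K_{2L}\le K$, Lemma \ref{finite} gives the upper bound. For the lower bound we consider two cases.

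{\bf Case I.~} $\theta_L\le ks$. Then $\theta_L=o(m)$. Since $T$ stochastically dominates $T_k$, Lemma \ref{finite} suffices.

{\bf Case II.~} $\theta_L>ks$. For $1\le i\le k$ let $u_i:=\theta_L-1-(k-i)s$, so that $b(u_i)>L$. Let $t':=u_k+s$. At each time $u_i$, mark a ball chosen uniformly from $\xi_{u_i}$, using fresh randomness.

Fix $i<j$ and write $u=u_i$, $v=u_j$. Let $W$ be the number of pairs $(z,y)\in\xi_u\times\xi_v$ with $F_{u,t'}(z)=F_{v,t'}(y)$. Exactly $B(u)$ of these pairs have $F_{u,v}(z)=y$. For the others we use the Markov property at time $v$ and Lemma \ref{bkr}:
\begin{align*}
E[W]&\le b(u)+\sum_{z,y}\mu_u(z)\mu_v(y)\sum_xQ^{v-u}(z,x)\,P_{x,y}(M\le t'-v)\\
&\le b(u)+b(u)b(v)\bigl(d(s)+h(ks)\bigr).
\end{align*}
The second line holds because $v-u\ge s$ and $t'-v<ks$. Here $h(ks)=o(1)$ by Lemma \ref{meet}(ii),(iv). So, by Chebyshev's inequality, marks $i$ and $j$ are on the same ball at time $t'$ with probability
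\[
E\left[\frac W{B(u)B(v)}\right]\le P\Bigl(B(u)<\frac{b(u)}2\Bigr)+P\Bigl(B(v)<\frac{b(v)}2\Bigr)+\frac{4E[W]}{b(u)b(v)}\le\frac{12}L+o(1).
\]
Thus the $k$ marks are on different balls at time $t'$, except with probability at most $6k^2/L+o(1)$.

Given their positions at time $u_k$, the marks can be coupled with $k$ independent chains, so that the two systems agree until two marks meet. At time $t'$ the independent chains are within $kd(s)=o(1)$ of independent samples from $\pi$. So $\xi_{t'}$ contains a set whose law is within $6k^2/L+o(1)$ of $\Pi_k$, and this set is independent of the later rounds. Since $t'\ge\theta_L$, Lemma \ref{finite} gives the lower bound.
\end{proof}

Take $L=k^3$ in Proposition \ref{law}. By a diagonal argument there is a sequence $L(n)\to\infty$ with $(T-\theta_{L(n)})/m\Rightarrow K$. By Lemma \ref{tails}, $(T-\theta_2)/m$ is tight as well, so the numbers $(\theta_2-\theta_{L(n)})/m$ are bounded. The same lemma then shows that $(T-\theta_{L(n)})/m$ has uniformly exponential tails, so all its moments converge. Consequently, if $\rho\to0$,
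\begin{equation}\label{centered}
E[T]=\theta_{L(n)}+(2+o(1))m,\qquad\frac{T-E[T]}m\Rightarrow K-2,
\end{equation}
with convergence of all moments.

\subsection{Bounding $\theta_L$}

For lazy walks on graphs, a bound of the following type, with $\sqrt{\tmix/t_{\rm meet}}$ in the role of $h$, is proved in \cite{KMS}.

\begin{lemma}\label{thetabound}
If $t_0\le m$, $h\le1/2$ and $L\ge4$, then $\theta_L=O(m/L+mh\ln n)$.
\end{lemma}

\begin{proof}
We claim that there is an absolute constant $a\in(0,1)$ with the following property. For every integer $2\le k\le1/h$ there is a time $t(k)=O(m/k)$ such that
\begin{equation}\label{contract}
E\,|F_{0,t(k)}(S)|\le(1-a)k\qquad\text{whenever }|S|=k.
\end{equation}
By Lemma \ref{meet}(i),(ii), $t_0\le6mh\le6m/k$. So $\ell:=\max\{t_0,\lceil m/k\rceil\}$ is at most $7m/k$, and Lemma \ref{meet} gives $\kappa(\ell)\ge1/(6k)$ and $h(\ell)=O(1/k)$.

Run $k$ independent stationary chains, and join two of them by an edge if they meet before time $\ell$. Every edge has an endpoint that is dead by time $\ell$. Hence the number of dead chains is at least
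\[
\sum_{\{i,j\}\text{ an edge}}\frac1{\deg i+\deg j}.
\]
By Lemma \ref{meet}(iii), given that $\{i,j\}$ is an edge, the mean of $\deg i+\deg j$ is at most $2+4kh(\ell)=O(1)$. By Jensen's inequality, the expected number of dead chains is at least a constant multiple of $\binom k2\kappa(\ell)$, and so at least $2ak$ for a suitable $a$.

Now start from any $S$ with $|S|=k$. Choose an absolute integer $i_0$ with $2^{-i_0}\le a$. After $i_0t_0$ rounds, independent chains started from $S$ can be coupled with independent samples from $\pi$, with at most $ak$ disagreements in expectation. Each disagreement adds at most one ball. This proves \eqref{contract} with $t(k)=i_0t_0+\ell$.

Split $\xi_t$ into groups of size $k$ and a remainder of fewer than $k$ points. Then \eqref{contract} gives $b(t+t(k))\le(1-a)b(t)+ak$. As long as $b(t)>L$, choose $k=\lfloor\min\{b(t)/2,1/h\}\rfloor$. In $O(m/b(t)+mh)$ rounds, $b(t)$ is then multiplied by at most $1-a/2$. There are $O(\ln n)$ such stages, and the values of $1/b(t)$ at their beginnings add up to $O(1/L)$.
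\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{meet}, $\frac16\min\{1,\rho\}\le h=O(\rho^{1/2})$. So $h\to0$ if and only if $\rho\to0$. Now \eqref{centered} and Lemma \ref{thetabound} give the centered law and \eqref{genmean}. If $h\ln n\to0$, these imply $E[T]\sim2m$ and $T/m\Rightarrow K$. The last assertion follows from $h=O(\rho^{1/2})$ and the union bound $h\le t_0\pi_{\max}$.
\end{proof}

\noindent{\bf Remark.~} The result transfers to continuous time. For a fixed generator $\mathcal L$, take $Q=I+\ep\mathcal L$. The set-valued process is a finite Markov chain whose transition matrix is the identity, plus $\ep$ times its continuous-time generator, plus terms of order $\ep^2$. So, as $\ep\to0$, the law and moments of $\ep T$, and the numbers $\ep m$, $\ep\tmix$ and $h$, converge to their continuous-time counterparts. It suffices to choose $\ep=\ep(n)$ small enough. In continuous time a chain jumps onto an independent stationary chain, or is jumped onto by it, at expected rate at most $2q_{\max}\pi_{\max}$. Hence $h\le2\alpha$, and the condition $\alpha\ln(1/\alpha)\ln^4n\to0$ of \cite{Oli} can be replaced by $\alpha\ln n\to0$.

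\section{Proofs of Theorem \ref{t1}(ii),(iii) and Theorem \ref{t2}}\label{rest}

We return to the case where all rows of $Q$ equal $\mbp$, so that $t_0=1\le m=c_2^{-1}$.

\begin{proof}[Proof of Theorem \ref{t1}(ii),(iii)]
If $c_2\to0$, Theorem \ref{t3} gives the convergence in (ii). Conversely, $c_2(T-E[T])$ takes values in a translate of $c_2\mathbb Z$, so it can converge to a continuous law only if $c_2\to0$.

If $c_2\to0$, then $c_2(E[T]-N)\to0$ by part (i). So the conditions in (iii) give $c_2E[T]\to2$, and then $T/E[T]\Rightarrow K/2$ by (ii).

Conversely, suppose that $T/E[T]\Rightarrow K/2$. The limit is continuous and $T$ is an integer, so $E[T]\to\infty$. By Lemma \ref{tails}, the variables
\[
c_2(T-E[T])=c_2E[T]\cdot\bigl(T/E[T]-1\bigr)
\]
are tight. Hence $c_2E[T]$ is bounded, and $c_2\to0$. The left side now converges to $K-2$, and the last factor to $(K-2)/2$. Therefore $c_2E[T]\to2$, and so $c_2N\to2$.
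\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The inequality in (i) is \eqref{upper}. Suppose that $c_3/c_2=o(1/\ln n)$. Since $c_2\le c_3/c_2\le c_2^{1/2}$, this holds when $c_2=o(\ln^{-2}n)$, and it implies $c_2\to0$. By \eqref{upper} and the lower bound in \eqref{genmean}, $c_2E[T]\to2$. Now \eqref{kingman} follows from Theorem \ref{t1}(ii).

Let $c=\de^2\to0$, and let $J$ be an integer with $1/c\le J+1\le n$. By continuity there is a vector
\[
\mbp=\Bigl(p_1,\underbrace{\tfrac{1-p_1}J,\dots,\tfrac{1-p_1}J}_{J},0,\dots,0\Bigr),\qquad p_1\ge\frac1{J+1},
\]
with $c_2=c$. For $J=n-1$ it is the topheavy vector. We claim that
\begin{equation}\label{family}
E[T]\sim\frac2c+\frac{\ln J}{\sqrt c}.
\end{equation}
At most $J+1$ balls remain after the first round, so the upper bound follows from \eqref{upper}.

For the lower bound, we have $\psi(x)\le cx^2/2$ for all $x$. Also $\psi(x)\le\de x+x^2/(2J)\le(1+\de)\de x$ for $x\le J\de^2$. Use the first inequality on $[1,1/\de]$, and the second on $[1/\de,J\de^2]$ if that interval is nonempty. By \eqref{Aint}, for large $n$,
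\[
A(n)\ge A(J)\ge\frac{2(1-\de)}c+\frac{\ln J-3\ln(1/\de)}{(1+\de)\de}-2\ln J.
\]
Since $E[T]=A(n)+O(1/\de)$ by Theorem \ref{t1}(i), this proves \eqref{family}.

By \eqref{upper}, every vector with $c_2=c$ has $E[T]\le2/c+c^{-1/2}\ln n$. Together with \eqref{family} for $J=n-1$, this gives (ii). Together with \eqref{genmean}, it shows that the limits in (iii) lie in $[2,2+\sqrt\lambda\,]$. By \eqref{family}, the choice $J=\lfloor n^\nu\rfloor-1$ with $0<\nu\le1$ gives the limit $2+\nu\sqrt\lambda$, and $J=\lceil1/c\rceil$ gives the limit $2$.
\end{proof}

\section{Concluding remarks and open problems}

When the rows of $Q$ are equal, Theorem \ref{t1} gives the mean of $T$ up to a bounded error. For a general $Q$ our result is less explicit: \eqref{centered} expresses $E[T]$ through the mean number of balls, which we only bound from above. It would be interesting to find a deterministic recursion that plays the role of $\Phi$ and gives $E[T]$ to within $o(m)$ whenever $\tmix=o(m)$. We have also not obtained a rate of convergence in the centered limit law.

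\appendix
\section{Proof of Lemma \ref{trial}}

For $k=2$ the expectation equals $c_2g(2)=1$. Let $3\le k\le k_*$, and write $D:=D_k$, $u:=k\de\le1$ and $\eta:=\de^2+\de u^2$. We have
\[
E[G(k)-G(k-D)]=\Delta(k)g(k)+\Sigma,\qquad\Sigma:=\sum_{i=1}^{k-2}P(D>i)\bigl(g(k-i)-g(k)\bigr).
\]
It suffices to prove that
\begin{equation}\label{goal}
\Delta(k)g(k)=1-\sigma+O(\eta),\qquad\Sigma=\sigma+O(\eta),\qquad\text{where }\ \sigma:=\frac23r_3+k\Bigl(\frac{r_3^2}9-\frac{2r_4}3+\frac{c_2}2\Bigr).
\end{equation}

{\bf Step 1: the term $\Delta(k)g(k)$.~} By the binomial theorem,
\[
\Delta(k)=\sum_j\bigl(kp_j-1+(1-p_j)^k\bigr)=\binom k2c_2\sum_{l\ge0}q_l\,(k-2)_l .
\]
Since $0\le k^l-(k-2)_l\le(l+1)^2k^{l-1}$, replacing $(k-2)_l$ by $k^l$ for all $l\ge3$ changes the last sum by $O(\de u^2)$. Computing the terms $l=1,2$ directly, we find
\[
\frac{\Delta(k)}{\binom k2c_2}=q(k)+\frac23r_3-\frac5{12}r_4k+O(\eta).
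\]
Multiply by \eqref{gdef}, using $q(k)^{\pm1}=1\mp r_3k/3+O(u^2)$ and the fact that $r_3$, $r_4k$ and $\beta k$ are $O(\de)$. The result is
\[
\Delta(k)g(k)=1-\frac23r_3+k\Bigl(\frac23r_3^2-\frac5{12}r_4+\beta\Bigr)+O(\eta).
\]
By the choice of $\beta$, this is the first half of \eqref{goal}.

{\bf Step 2: multiple collisions.~} Let $V$ be the number of balls that share a box. Then $V\ge D+1$ whenever $D\ge1$. Given a partition of $v$ specified balls into blocks of size at least $2$, the probability that each block lands in a single box is at most $\de^v$. Hence $P(V=v)\le u^v\,\mathrm{Bell}(v)/v!$, where $\mathrm{Bell}(v)$ is the number of partitions of a $v$-set. The series $\sum_v\mathrm{Bell}(v)z^v/v!=\exp(e^z-1)$ converges everywhere, so
\begin{equation}\label{V}
E[V^6;\,V\ge4]=O(u^4),\qquad E[V^4;\,V\ge5]=O(u^5).
\end{equation}
Let $X_j$ be the number of balls in box $j$. The two quantities
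\[
\binom D2\qquad\text{and}\qquad\sum_j\binom{X_j}3-\sum_j\binom{X_j}4+\sum_{i<j}\binom{X_i}2\binom{X_j}2
\]
are equal when $V\le4$, as one checks for no collision, a pair, a triple, a quadruple, and two pairs. Both are always $O(V^4)$. By \eqref{V},
\[
E\binom D2=\binom k3c_3-\binom k4c_4+3\binom k4(c_2^2-c_4)+O(u^5),
\]
and therefore
\begin{equation}\label{D2}
\frac4{c_2(k)_3}\,E\binom D2=\frac23r_3+k\Bigl(\frac{c_2}2-\frac{2r_4}3\Bigr)+O(\eta).
\end{equation}

{\bf Step 3: the term $\Sigma$.~} By \eqref{invq}, for $3\le j\le k$,
\[
\frac{c_2}2\,g(j)=\left[\frac1{j(j-1)}+\frac{r_3}{3(j-1)}\right]+\left[\frac{\beta+j\chi(j)}{j-1}-\frac{4r_3}{3j(j-1)}\right].
\]
For $j=2$ the same formula holds up to $O(\de)$. When $j$ drops by one, the second bracket changes by $O(\de j^{-3}+\de^2j^{-2}+\de^3)$. Hence
\[
g(j-1)-g(j)=\frac4{c_2(j)_3}\Bigl(1+\frac{r_3j}6+O(\de+u^2)\Bigr),\qquad3\le j\le k.
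\]
Let $1\le i\le k-2$ and $k-i<j\le k$. Then $r_3(k-j)\le i/k$. Also $(k)_3/(j)_3=1+O(i^4/k)$, as one sees by treating $i\le k/4$ and $i>k/4$ separately. Summing over $j$,
\[
g(k-i)-g(k)=\frac{4i}{c_2(k)_3}\Bigl(1+\frac{r_3k}6+O(\de+u^2)\Bigr)+O\Bigl(\frac{i^5}{c_2k^4}\Bigr),
\]
and the last term is absent for $i=1$.

By \eqref{V}, $\sum_{i\ge2}i^5P(D>i)\le E[D^6;\,D\ge3]=O(u^4)$. So the last term contributes $O(\de^2)$ to $\Sigma$. Since $\sum_iiP(D>i)=E\binom D2$, \eqref{D2} gives
\[
\Sigma=\Bigl(\frac23r_3+k\Bigl(\frac{c_2}2-\frac{2r_4}3\Bigr)\Bigr)\Bigl(1+\frac{r_3k}6\Bigr)+O(\eta)=\sigma+O(\eta).
\]
This is the second half of \eqref{goal}, and the lemma is proved.\qed

\begin{thebibliography}{99}

\bibitem{AAKR} I. Adler, H.-S. Ahn, R. M. Karp and S. M. Ross, Coalescing times for IID random variables with applications to population biology, \emph{Random Structures Algorithms} 23 (2003), 155--166.

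\bibitem{Ald} D. J. Aldous, Markov chains with almost exponential hitting times, \emph{Stochastic Process. Appl.} 13 (1982), 305--310.

\bibitem{Arr} R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$, \emph{Ann. Probab.} 9 (1981), 909--936.

\bibitem{BK} J. van den Berg and H. Kesten, Randomly coalescing random walk in dimension $\ge3$, in \emph{In and Out of Equilibrium}, Progr. Probab. 51, Birkh\"auser, 2002, 1--45.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CCC} Y.-T. Chen, J. Choi and J. T. Cox, On the convergence of densities of finite voter models to the Wright--Fisher diffusion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 286--322.

\bibitem{DS} A. Dalal and E. Schmutz, Compositions of random functions on a finite set, \emph{Electron. J. Combin.} 9 (2002), R26.

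\bibitem{DR} D. Dubhashi and D. Ranjan, Balls and bins: a study in negative dependence, \emph{Random Structures Algorithms} 13 (1998), 99--124.

\bibitem{KMS} V. Kanade, F. Mallmann-Trenn and T. Sauerwald, On coalescence time in graphs: when is coalescing as fast as meeting?, \emph{ACM Trans. Algorithms} 19 (2023); arXiv:1611.02460.

\bibitem{KUW} R. M. Karp, E. Upfal and A. Wigderson, The complexity of parallel search, \emph{J. Comput. System Sci.} 36 (1988), 225--253.

\bibitem{King} J. F. C. Kingman, On the genealogy of large populations, \emph{J. Appl. Probab.} 19A (1982), 27--43.

\bibitem{KPT} V. Koval, Y. Peres and P. Trapman, Meeting and coalescence times for random walks in the largest component of the Erd\H{o}s--R\'enyi random graph, arXiv:2607.13183 (2026).

\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.

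\bibitem{MP} J. K. McSweeney and B. G. Pittel, Expected coalescence time for a nonuniform allocation process, \emph{Adv. Appl. Probab.} 40 (2008), 1002--1032; arXiv:0809.4233.

\bibitem{Oli} R. I. Oliveira, Mean field conditions for coalescing random walks, \emph{Ann. Probab.} 41 (2013), 3420--3461.

\bibitem{Rei} D. Reimer, Proof of the van den Berg--Kesten conjecture, \emph{Combin. Probab. Comput.} 9 (2000), 27--32.

\bibitem{Sze} G. Szekeres, Regular iteration of real and complex functions, \emph{Acta Math.} 100 (1958), 203--258.

\end{thebibliography}
\end{document}
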